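\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
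\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Characteristic Varieties as Degenerations of a Single Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module of dimension $d$ over the $n$th Weyl algebra in characteristic zero. Boldini showed that, for large $s$, the characteristic variety of $M$ for the weight $\nu+s\omega$ is a degeneration of the one for $\omega$. We show that the characteristic cycles of $M$ for all weights are degenerations of one and the same cycle. This cycle can be taken effective and involutive if $d$ is $n$, $2n-1$ or $2n$. For every other $d$ we construct, from Dixmier's commuting operators, a module whose characteristic varieties are not the degenerations of any single variety.

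As an application, for holonomic modules without irregular singularities at finite distance, we find the exact threshold beyond which the critical cone by order is reached. For a regular holonomic module the usual characteristic cycle degenerates to all the others. This property, taken in all affine coordinates, characterizes regularity.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $W$ be the $n$th Weyl algebra over an algebraically closed field $K$ of characteristic $0$, with generators $x_i,\dd_i$, and let
\[
\Omega=\{(u|v)\in\QQ^n\times\QQ^n\mid u_i+v_i>0\text{ for }1\le i\le n\}.
\]
Negative entries are allowed, and a number in place of $u$ or $v$ denotes a constant vector. Each $\omega=(u|v)\in\Omega$ defines a filtration of $W$ with $\deg x_i=u_i$ and $\deg\dd_i=v_i$, whose graded ring is $P=K[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$. So a finitely generated $W$-module $M$ of Gelfand--Kirillov dimension $d$ has a characteristic variety $\V^\omega(M)\subseteq\A^{2n}$ and a $d$-dimensional characteristic cycle $\CC^\omega(M)$. We write $\ini_\nu$ for the degeneration of varieties and cycles obtained by passing to the forms of highest $\nu$-degree.

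Boldini \cite[Main Theorem 4.9]{Bol} proved that for each $\nu\in\NN_0^{2n}$ there is $s_0$ with
\begin{equation}\tag{A}\label{A}
\V^{\nu+s\omega}(M)=\ini_\nu\V^\omega(M)
\end{equation}
for all $\omega\in\Omega\cap\NN_0^{2n}$ and all integers $s>s_0$. (His field need not be algebraically closed, but \eqref{A} can be tested over the closure.) This compares each weight with the weights close to it. A module $N$ over $P$ satisfies much more, namely $\V^\omega(N)=\ini_\omega\supp N$ for all $\omega$. A module over $W$ has no such support, because $0\notin\Omega$.

Our main result, Theorem \ref{main}, determines when the missing support can be supplied. For every $M$ there is a $d$-cycle $Z$ with integer coefficients such that
\begin{equation}\tag{B}\label{B}
\CC^\omega(M)=\ini_\omega Z\qquad\text{for all }\omega\in\Omega.
\end{equation}
We call $Z$ a \emph{source} of $M$. Its existence contains \eqref{A}, with multiplicities and for weights of any sign. The essential question is whether $Z$ can be taken effective, that is, whether it comes from a variety. We prove that this is so for all modules of dimension $d$ if and only if
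\[
d\in\{n,\;2n-1,\;2n\}.
\]
In these cases $Z$ can even be taken involutive, although $\V^\omega(M)$ need not be involutive \cite{Smi}. In particular, if $M$ is holonomic or if $n\le2$, there is one ideal $J\subseteq P$ with $\sqrt{(0:\G^\omega M)}=\sqrt{\G^\omega J}$ for all $\omega\in\Omega$. In each remaining dimension we give a module for which two weights in $\NN_0^{2n}$ already exclude such an ideal.

For $K=\C$ we use sources to find the threshold in \eqref{A} for the filtration by order, $\omega=(0|1)$. A holonomic module $M$ has an order of growth $\rho(M)\in[0,\infty]$, defined in \ref{rho}. It vanishes precisely when $M$ is regular, and it equals $\deg f$ for $M=\C[x]e^f$. If $\rho(M)<\infty$, we show that
\begin{equation}\tag{C}\label{C}
\CC^{(u|v)}(M)=\ini_{(u|v)}\CC^{(0|1)}(M)
\quad\text{if}\quad
\min_i(u_i+v_i)>\rho(M)\max(0,u_1,\ldots,u_n).
\end{equation}
Thus $\V^{(1|s)}(M)$ is the critical cone $\mathcal{C}^{(0|1)}(M)=\ini_{(1|1)}\V^{(0|1)}(M)$ for all $s>\rho(M)-1$. The bound in \cite{Bol} depends instead on the degrees of a universal Gr\"obner basis. Ours is exact: equality fails at $s=\rho(M)-1$ for every $M$ with $0<\rho(M)<\infty$. Moreover, $M$ is regular if and only if its usual characteristic cycle is a source in all affine coordinates.

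We rely on several earlier works. The comparison of nearby weights belongs to the theory of Gr\"obner fans \cite{ACG,SST,Smi}, and the existence of a source with signs is a combinatorial consequence of it. The effective source of a holonomic module is the arithmetic support of Kontsevich. He expected it to degenerate to the characteristic cycles for $(0|1)$ and $(1|1)$, see \cite[\S2.4]{Kon}, and Bitoun \cite{Bit} proved that it is Lagrangian. Given these works, that case is a short deduction. Non-conic Lagrangians whose limits are characteristic cycles occur already in \cite{Gin}. When all $u_i+v_i$ are equal, \eqref{C} is close to Laurent's theory of slopes \cite{Lau}, in which regular modules have no slopes along submanifolds. See also \cite[Theorem 2.5.1]{SST} on the rank of Gr\"obner deformations, \cite{SW} on hypergeometric systems, and \cite{Ste} for a related regularity criterion. For unequal $u_i+v_i$ the symplectic form is not homogeneous, and we need the separate argument of \ref{conic}.

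Section \ref{s1} recalls characteristic cycles and degenerations. Section \ref{s2} provides Gr\"obner bases that serve for all weights and survive specialization. Section \ref{s3} treats reduction modulo primes. In Section \ref{s4} we prove the main theorem. In Section \ref{s5} we prove \eqref{C}, and in Section \ref{s6} its converse.

\section{Filtrations and Cycles}\label{s1}

\noindent
In this section and the next, the algebraically closed field $K$ may have any characteristic. The letter $A$ stands for $W$ or $P$. A \emph{weight} is an element of $\Omega$ if $A=W$, and of $\QQ^{2n}$ if $A=P$. Multiplying a weight by a positive number changes nothing, so we take it integral when convenient. Modules are finitely generated left modules unless constructed otherwise, and $\dim$ denotes their Gelfand--Kirillov dimension.

\begin{reminder}\label{filt}
Write $f\in A$ in terms of ordered monomials, with the $x_i$ to the left of the $\dd_i$. Let $\deg^\omega f$ be the greatest $\omega$-degree of a term, and let the \emph{symbol} $\sigma^\omega f\in P$ be the sum of the terms of that degree. Symbols are multiplicative, and $\G^\omega A=P$. For a left ideal $L$, the ideal $\G^\omega L$ is spanned by the symbols of the elements of $L$.

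A filtration of a module $M$ is \emph{good} if it has the form $\mathrm{F}_iM=\sum_j\mathrm{F}^\omega_{i-p_j}A\cdot m_j$ for finitely many generators $m_j$. The Rees ring of $A$ is noetherian, so good filtrations induce good filtrations on submodules and quotients. The support $\V^\omega(M)$ of the graded module $\G^\omega M$ does not depend on the good filtration, nor do the lengths of $\G^\omega M$ at the generic points of this support.

One has $\dim\V^\omega(M)\le\dim M$. Indeed, we may assume $M=A/L$. If some of the variables are algebraically independent on $\V^\omega(M)$, then the ordered monomials in them are linearly independent modulo $L$.
\end{reminder}

\begin{definition}
For a $P$-module $N$ with $\dim N\le d$, let $[N]_d$ be the sum of the $d$-dimensional components of $\supp N$, each counted with the length of $N$ at its generic point. For an $A$-module $M$ with $\dim M\le d$ put $\CC^\omega(M)=[\G^\omega M]_d$. For fixed $d$ this is additive on short exact sequences. If $d$ is not specified, then $d=\dim M$.
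\end{definition}

\begin{reminder}\label{deg}
For a closed set $Z=\Var(I)\subseteq\A^{2n}$ put $\ini_\omega Z=\Var(\G^\omega I)$. If $I$ is prime of dimension $d$, put $\ini_\omega[Z]=[P/\G^\omega I]_d$, and extend linearly to $d$-cycles. Here $\Spec P/\G^\omega I$ is the fibre over $t=0$ of the variety
\[
\mathcal{Z}=\overline{\{(t^\omega z,t)\mid z\in Z,\ t\ne0\}}\subseteq\A^{2n}\times\A^1,
\qquad t^\omega z=(t^{\omega_j}z_j)_j .
\]
So it is empty or of pure dimension $d$. Hence, on effective cycles, $\ini_\omega$ commutes with taking supports. A prime filtration of a $P$-module $N$ with $\dim N\le d$ shows that
\begin{equation}\label{comm}
\supp\G^\omega N=\ini_\omega\supp N,\qquad[\G^\omega N]_d=\ini_\omega[N]_d .
\end{equation}
The degeneration $\ini_{(1|1)}$ preserves dimensions and degrees.
\end{reminder}

\begin{definition}
A \emph{source} of a $W$-module $M$ of dimension $d$ is a $d$-cycle $Z$ on $\A^{2n}$, with integer coefficients, such that $\CC^\omega(M)=\ini_\omega Z$ for all $\omega\in\Omega$.
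\end{definition}

A module is \emph{pure} if all its non-zero submodules have the same dimension.

\begin{theorem}\label{smith}
Let $K$ have characteristic $0$ and let $M$ be a pure $W$-module. Then $\V^\omega(M)$ is the support of $\CC^\omega(M)$ for all $\omega\in\Omega$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{Smi}, no component of $\V^\omega(M)$ has dimension less than $\dim M$.
\end{proof}

\section{Gr\"obner Bases for All Weights}\label{s2}

\noindent
The results of this section are in substance known, see \cite{ACG,SST,Bol}. We give proofs because we need them to be compatible with specialization.

\begin{lemma}\label{ugb}
Each left ideal $L$ of $A$ has a finite generating set $U$ such that
\[
\G^\nu\G^\omega L=\langle\sigma^\nu\sigma^\omega g\mid g\in U\rangle
\]
for all weights $\omega$ and all $\nu\in\QQ^{2n}$, including $\nu=0$. Moreover, $U$ can be chosen with the following property. If a subring $R\subseteq K$ contains the non-zero coefficients of $U$ and their inverses, then under any homomorphism of $R$ to a field the image of $U$ satisfies the same equalities for the left ideal that it generates.
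\end{lemma}

\begin{proof}
Homogenize $A$ with a central variable $h$, so that $[\dd_i,x_i]=h^2$ if $A=W$. Let $L^h$ be generated by the homogenizations of the elements of $L$. Order the monomials by total degree, then by $\omega$-degree, then by $\nu$-degree, and then lexicographically, giving $h$ the weight $0$. If $A=W$ then $h^2\prec x_i\dd_i$, so leading monomials are multiplicative.

As $\omega$ and $\nu$ vary, the leading monomial ideals of $L^h$ all have the same Hilbert function. None properly contains another, so by \cite{Mac} they are finite in number. A reduced Gr\"obner basis is determined by its leading monomial ideal. Hence one finite set $U^h$ of homogeneous elements is a Gr\"obner basis for all these orderings. Let $U$ be obtained from it by putting $h=1$.

Specialize $U^h$. In each degree the dimension of the left ideal generated is the rank of a matrix over $R$, so it cannot increase. The leading monomials of $U^h$ do not change, so $U^h$ remains a Gr\"obner basis for all our orderings.

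Before or after specialization, division by $U^h$ now writes each non-zero $f$ in the left ideal as $\sum q_jg_j$, with $g_j\in U$, where the pair $(\deg^\omega,\deg^\nu\sigma^\omega)$ of each summand is lexicographically at most that of $f$. Thus $\sigma^\nu\sigma^\omega f$ lies in the ideal of the $\sigma^\nu\sigma^\omega g_j$. These double symbols span $\G^\nu\G^\omega L$.
\end{proof}

\begin{corollary}\label{fan}
For each $A$-module $M$ there is a finite set $B\subseteq\ZZ^{2n}$ such that:
\begin{itemize}
\item[(a)] $\CC^\omega(M)$ depends only on the signs of the numbers $\omega\cdot b$, $b\in B$;
\item[(b)] $\ini_\nu\CC^\omega(M)=\CC^{\omega+\eps\nu}(M)$ for all $\nu\in\QQ^{2n}$ and all rational $\eps>0$ such that $\eps|\nu\cdot b|<|\omega\cdot b|$ whenever $b\in B$ and $\omega\cdot b\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
By additivity we may assume $M=A/L$. Let $B$ contain all differences of exponents occurring in $U$. If $A=W$, let it also contain the exponents of the $x_i\dd_i$, so that $\omega+\eps\nu\in\Omega$. For $g\in U$ the signs determine $\sigma^\omega g$, and $\sigma^\nu\sigma^\omega g=\sigma^{\omega+\eps\nu}g$. We conclude by \ref{ugb} and \eqref{comm}.
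\end{proof}

\begin{remark}\label{spec}
Let finitely many modules and varieties be defined over a subring $R\subseteq K$ that is finitely generated over $\ZZ$ or over a field. We say that a statement holds under \emph{general specialization} if, after adjoining finitely many elements of $K$ to $R$, it holds for every homomorphism of $R$ to an algebraically closed field.

By generic freeness, exact sequences of $A$-modules remain exact under general specialization. Distinct integral varieties remain distinct and integral and keep their dimensions. Hence the cycle of a $P$-module specializes to the cycle of the specialized module. In \ref{ugb} only finitely many ideals occur. It follows that $\CC^\omega(M)$ and $\ini_\omega Z$ commute with general specialization, for all $\omega$ at once.
\end{remark}

\section{Reduction Modulo Primes}\label{s3}

\noindent
Over an algebraically closed field of characteristic $p>0$, the map
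\[
\varphi:P\to W,\qquad\sum c_{ab}X^aY^b\mapsto\sum c_{ab}^p\,x^{pa}\dd^{pb},
\]
is a ring isomorphism onto the centre of $W$, over which $W$ is an Azumaya algebra of rank $p^{2n}$. We write $\varphi^*M$ for a $W$-module $M$ viewed as a $P$-module.

\begin{proposition}\label{charp}
In characteristic $p$, let $M$ be a $W$-module of dimension $d$. Then $\dim\varphi^*M=d$, and the effective rational cycle $Z(M)=p^{-d}[\varphi^*M]_d$ satisfies \eqref{B}. If $d=n$, its coefficients are integers.
\end{proposition}

\begin{proof}
The monomials with all exponents less than $p$ form a basis of $W$ over $\varphi(P)$, and $\deg^\omega\varphi(f)=\deg^{p\omega}f$. So a good $\omega$-filtration of $M$ is a good $p\omega$-filtration of $\varphi^*M$. The graded module $\G^{p\omega}\varphi^*M$ is $\G^\omega M$ with $f\in P$ acting as $f^p$. This change of action preserves supports; for $\omega=(1|1)$ we get $\dim\varphi^*M=d$. It multiplies the length at a prime of dimension $d$, with residue field $\kappa$, by $[\kappa:\kappa^p]=p^d$. As $\ini_{p\omega}=\ini_\omega$, \eqref{B} follows from \eqref{comm}. Finally, the lengths of $\varphi^*M$ are divisible by $p^n$, because so is the dimension of any module over a central simple algebra of dimension $p^{2n}$.
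\end{proof}

\begin{reminder}\label{ultra}
As in \cite{Tsu}, fix a non-principal ultrafilter on the primes, and identify $\C$ with the ultraproduct of the fields $\overline{\mathbb{F}}_p$. ``Almost all'' refers to this ultrafilter. A finitely generated subring of $\C$ then comes with homomorphisms to $\overline{\mathbb{F}}_p$ for almost all $p$. So every finitely presented object over $\C$ has reductions, denoted by an index $p$, and \ref{spec} applies to them.

Conversely, polynomials of bounded degree over the $\overline{\mathbb{F}}_p$ are, for almost all $p$, the reductions of one complex polynomial. An irreducible variety of degree at most $e$ is the zero set of polynomials of degree at most $e$. Hence effective integral $n$-cycles of bounded degree are, for almost all $p$, the reductions of one complex cycle.
\end{reminder}

\begin{theorem}[Bitoun]\label{bitoun}
Let $M$ be a holonomic $W$-module over $\C$. For almost all $p$, the support of $\varphi^*M_p$ is Lagrangian for the form $\sum dY_i\wedge dX_i$.
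\end{theorem}

\begin{proof}
By \cite[Theorem 2.2.1]{Bit}, this holds at all closed points of a dense open subset of $\Spec R$, where $R$ is a finitely generated ring of definition of $M$.
\end{proof}

\begin{proposition}\label{hol}
In characteristic $0$, each holonomic module $M$ has an effective source with Lagrangian components. If $K=\C$, there is such a source $Z(M)$ whose reductions are the $Z(M_p)$. It is additive in $M$.
\end{proposition}

\begin{proof}
Let $K=\C$. By \ref{charp} with $\omega=(1|1)$ and by \ref{spec}, almost all $Z(M_p)$ have the same degree as $\CC^{(1|1)}(M)$. By \ref{ultra} they are the reductions of a cycle $Z(M)$, which is Lagrangian by \ref{bitoun}. Both \eqref{B} and additivity hold for almost all $p$, and hence over $\C$.

In general $M$ is defined over a countable algebraically closed subfield $K_0\subseteq K$, which we embed in $\C$. The components of the complex source are defined over a finitely generated $K_0$-algebra. A general specialization to $K_0$ keeps them Lagrangian, fixes the $\CC^\omega(M)$, and commutes with all $\ini_\omega$ by \ref{spec}. Now extend scalars to $K$.
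\end{proof}

\section{Sources of Characteristic Cycles}\label{s4}

\noindent
From now on $K$ has characteristic $0$. We first construct a source with signs, then make it effective in codimension one, and then show that this is impossible in the intermediate dimensions. The combinatorial identity in the first proof is akin to the existence of a unit in the face algebra of an affine hyperplane arrangement, see \cite{MSS}.

\begin{lemma}\label{virtual}
Every $W$-module $M$ has a source.
\end{lemma}

\begin{proof}
Let $\Omega_\RR\subseteq\RR^{2n}$ be the open convex cone given by the inequalities defining $\Omega$. The signs in \ref{fan}(a) partition it into finitely many convex sets, which we call faces. Each face $F$ contains rational points and so determines a cycle $\CC^F$. Let $\Pi$ be the convex hull of a set consisting of one rational point of each face. Put
\[
Z=\sum_F\chi(F\cap\Pi)\,\CC^F,
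\]
where $\chi$ is the Euler characteristic with compact supports.

Let $\omega\in\Omega$. By \ref{fan}(b) we have $\ini_\omega\CC^F=\CC^{F'}$, where $F'$ is the face that contains $\eta+\eps\omega$, and hence $\eta+\eps(\omega-\eta)$, for $\eta\in F$ and small $\eps>0$. It depends only on $F$ and the face of $\omega$, so we may assume $\omega\in\Pi$. By additivity of $\chi$,
\[
\ini_\omega Z=\sum_{F'}\chi(\Pi_{F'})\,\CC^{F'},\qquad
\Pi_{F'}=\{\eta\in\Pi\mid\eta+\eps(\omega-\eta)\in F'\text{ for small }\eps>0\}.
\]
As $F'$ is convex and $\Pi$ is compact and convex, each open ray from $\omega$ meets $\Pi_{F'}$ in a half-open interval or not at all. In both cases the intersection has $\chi=0$. By the Fubini formula for $\chi$ on semialgebraic sets, $\chi(\Pi_{F'}\smallsetminus\{\omega\})=0$. Since $\omega\in\Pi_{F'}$ precisely when $\omega\in F'$, we get $\ini_\omega Z=\CC^\omega(M)$.
\end{proof}

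\begin{lemma}\label{divisor}
Every $W$-module $M$ of dimension $2n-1$ has an effective source.
\end{lemma}

\begin{proof}
By \ref{virtual}, the divisor of some rational function $f_1/f_2$, with $f_i\in P$, is a source. For $\omega\in\Omega_\RR$ put
\[
g_\omega=\sigma^\omega f_1/\sigma^\omega f_2,\qquad\gamma(\omega)=\deg^\omega f_1-\deg^\omega f_2 .
\]
There are finitely many $g_\omega$, and each occurs for a rational $\omega$. Its divisor is $\CC^\omega(M)\ge0$, so it is a polynomial, $\omega$-homogeneous of degree $\gamma(\omega)$. For each $\nu$ and small $\eps>0$,
\begin{equation}\label{local}
g_{\omega+\eps\nu}=\sigma^\nu g_\omega,\qquad\gamma(\omega+\eps\nu)=\gamma(\omega)+\eps\deg^\nu g_\omega .
\end{equation}
Since $\deg^\nu g_\omega+\deg^{-\nu}g_\omega\ge0$, the piecewise linear function $\gamma$ is convex.

Let $a$ be an exponent occurring in some $g_\omega$. By convexity and \eqref{local}, $\gamma(\eta)\ge\eta\cdot a$ on $\Omega_\RR$, and the set $C_a$ on which equality holds is convex. If $\eta$ and $\eta+\nu$ lie in $C_a$, then $\deg^\nu g_\eta=\nu\cdot a$, so $g_\eta$ and $g_{\eta+\eps\nu}$ have the same coefficient at $a$. This coefficient is therefore locally constant along segments in $C_a$, and so has one value $c_a$ on $C_a$.

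Let $f$ be the polynomial with these exponents $a$ and coefficients $c_a$. For each $\eta$, its terms have $\eta$-degree at most $\gamma(\eta)$, and those of degree $\gamma(\eta)$ add up to $g_\eta$. So $\sigma^\eta f=g_\eta$, and the divisor of $f$ is a source.
\end{proof}

\begin{reminder}\label{dixmier}
Put $H=\dd_1^2+x_1^3+1$ and
\[
D_4=H^2+2x_1,\qquad D_6=H^3+\tfrac32(x_1H+Hx_1).
\]
Dixmier \cite[\S5]{Dix} found that $[D_4,D_6]=0$ and $D_6^2=D_4^3-1$. Both identities can be checked by moving the powers of $H$ to the right, using $[H,x_1]=2\dd_1$ and $[H,\dd_1]=-3x_1^2$.
\end{reminder}

\begin{lemma}\label{counter}
Let $n<d<2n-1$ and $c=2n-d$, so that $2\le c\le n-1$. Let $M=W/L$, where $L$ is generated by the $c$ elements
\[
x_2-D_4,\quad x_3-D_6,\quad x_4,\ \ldots,\ x_{c+1},
\]
and let $\omega=(2,12,18,1,\ldots,1\,|\,3,0,\ldots,0)$. Then $M$ is pure of dimension $d$, and no closed set $Z\subseteq\A^{2n}$ satisfies both $\ini_{(0|1)}Z=\V^{(0|1)}(M)$ and $\ini_\omega Z=\V^\omega(M)$.
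\end{lemma}

\begin{proof}
With $h=Y_1^2+X_1^3$, the $\omega$-symbols of the generators are
\[
X_2-h^2,\quad X_3-h^3,\quad X_4,\ \ldots,\ X_{c+1}.
\]
Together with the $d$ variables other than $X_2,\ldots,X_{c+1}$, they form a homogeneous coordinate system of $P$. As $\omega\ge0$, we obtain a basis of $W$, whose symbols are a basis of $P$, by multiplying the ordered monomials in those $d$ variables on the right by the monomials in the generators of $L$. The generators commute, so $L$ is spanned by the products whose second factor is not $1$. Hence $\G^\omega L$ is generated by the symbols above. Thus $\G^\omega M$ is a domain of dimension $d$; let $V$ be its spectrum. For weights in $\NN_0^{2n}$, a module and its characteristic variety have the same dimension \cite[Theorem 5.6]{Bol}. So $M$ is pure of dimension $d$.

Suppose that $Z$ exists. By \ref{dixmier} we have $x_3^2-x_2^3+1\in L$. If $(x,y)\in Z$, then $(x,0)\in\ini_{(0|1)}Z=\V^{(0|1)}(M)$. Therefore
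\begin{equation}\label{ell}
X_3^2=X_2^3-1\quad\text{on }Z.
\end{equation}

Let $\Lambda$ be the subspace on which all coordinates except $Y_1,X_2,\ldots,X_{c+1}$ vanish. It has codimension $d-1$, and $V\cap\Lambda$ is the curve
\begin{equation}\label{curve}
X_2=Y_1^4,\qquad X_3=Y_1^6,\qquad X_4=\dots=X_{c+1}=0 .
\end{equation}
As $V$ is irreducible, it is the degeneration of one component of $Z$. The family $\mathcal{Z}$ attached to this component in \ref{deg} has dimension $d+1$. So $\mathcal{Z}\cap(\Lambda\times\A^1)$ is non-empty, with all components of dimension at least $2$, while its fibre over $t=0$ is the curve \eqref{curve}. Since $\Lambda$ is stable under $t^\omega$, it follows that $Z\cap\Lambda$ contains an irreducible curve. Let $C$ be its smooth projective model, and consider on $C$ the differential
\[
\beta=Y_1^2\,\frac{dX_2}{X_3}.
\]
The form $dX_2/X_3$ is regular on the elliptic curve \eqref{ell}. So $\beta$ is regular wherever all coordinates are finite.

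Let $a\in C$ be a point at which some coordinate has a pole; such points exist. All coordinates of $\Lambda$ have positive weight. If $t$ is a suitable positive rational power of a local parameter at $a$, then $t^\omega(X,Y)$ has a finite non-zero limit at $a$. This limit lies on the curve \eqref{curve}, so its $Y_1$-coordinate is not zero. Hence $Y_1$ has a pole at $a$, and both $X_2/Y_1^4$ and $X_3/Y_1^6$ take the value $1$ there. Consequently
\[
\operatorname{res}_a\beta=\operatorname{res}_a\Bigl(\frac{Y_1^2X_2}{X_3}\cdot\frac{dX_2}{X_2}\Bigr)=\ord_aX_2<0 .
\]
The sum of the residues of $\beta$ is thus a negative integer. This contradicts the residue theorem.
\end{proof}

\begin{main}\label{main}
Let $n\le d\le2n$.
\begin{itemize}
\item[(a)] For every finitely generated $W$-module $M$ of dimension $d$ there is a $d$-cycle $Z$ with integer coefficients such that $\CC^\omega(M)=\ini_\omega Z$ for all $\omega\in\Omega$.
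\item[(b)] If $d\in\{n,2n-1,2n\}$, then $Z$ can be chosen effective, with involutive components.
\item[(c)] For every other $d$ there is a pure cyclic module of dimension $d$ for which $Z$ cannot be chosen effective, even with rational coefficients. Its characteristic varieties are not the degenerations of any one closed set.
\end{itemize}
\end{main}

\begin{proof}
Part (a) is \ref{virtual}. Part (b) is \ref{hol} for $d=n$. It is \ref{divisor} for $d=2n-1$, as hypersurfaces are involutive. For $d=2n$ a source is a multiple of $[\A^{2n}]$, so it equals $\CC^\omega(M)$. Part (c) follows from \ref{counter}: by \ref{deg} and \ref{smith}, the support of an effective $Z$ would be a closed set of the kind excluded there.
\end{proof}

\begin{remark}\label{pieces}
Let $M_j$ be the largest submodule of $M$ of dimension at most $j$. The quotients $M_j/M_{j-1}$ are pure, and $\V^\omega(M)$ is the union of their characteristic varieties. For a source $Z$ of such a quotient, the commutative case of \ref{fan} gives $\ini_\nu\ini_\omega Z=\ini_{\nu+s\omega}Z$ for all integral $\omega$ and all $s>\max_{b\in B}|\nu\cdot b|$. With \ref{smith}, this is how (a) contains \eqref{A}.

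By \ref{charp}, the reductions of the modules in (c) do have effective rational cycles satisfying \eqref{B}. There is no conflict, as the sum of residues in \ref{counter} may be divisible by $p$.
\end{remark}

\begin{corollary}\label{ideal}
If $M$ is holonomic, or if $n\le2$ and $M$ is arbitrary, there is a radical ideal $J\subseteq P$, closed under the Poisson bracket, such that
\[
\sqrt{(0:\G^\omega M)}=\sqrt{\G^\omega J}\qquad\text{for all }\omega\in\Omega .
\]
For each $n\ge3$ there is a module for which no ideal $J$ satisfies these equalities.
\end{corollary}

\begin{proof}
Under either hypothesis, \ref{main}(b) applies to all non-zero $M_j/M_{j-1}$. Let $J$ be the ideal of the union of the supports of their sources, and use \ref{smith}. The last claim is \ref{main}(c) with $d=n+1$.
\end{proof}

\begin{example}
The radicals in \ref{ideal} cannot be omitted, even for holonomic modules. Let $n=3$ and let $L$ be the annihilator of $(1,x_1x_2,x_1^2x_3)\in K[x]^3$. It contains $\dd_1^3$, $\dd_2^2$, $\dd_3^2$ and $x_1\dd_1-x_2\dd_2-2x_3\dd_3$. The Wronskian with respect to $x_1$ is not zero, so $W/L$ has rank $3$ and $L$ contains no operator of order $2$ in $K[x][\dd_1]$.

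Suppose that $\G^\omega J=\G^\omega L$ for all $\omega\in\Omega$. The weights $(1|0)$ and $(0|1)$ show that $K(X)[Y]/(J)$ has length $3$ and that the $Y_i$ are nilpotent in it. Now use the weights $(0|v)$. From $v=(1,3,3)$ we get $Y_1^2\ne0$, so the algebra is $K(X)[Y_1]/(Y_1^3)$. From $v=(3,1,3)$ and $v=(3,3,1)$ we get quadratic equations for $Y_2$ and for $Y_3$. So $Y_2^2=Y_3^2=0$, whence $Y_2,Y_3\in(Y_1^2)$. But $v=(2,1,1)$ gives $Y_1\in(Y_2,Y_3)$, a contradiction.
\end{example}

\section{Application 1: Critical Cones and Order of Growth}\label{s5}

\noindent
In the last two sections $K=\C$ and $M$ is holonomic. A closed subset of $\A^{2n}$ is \emph{conic} if it is stable under scaling the $Y$-coordinates. To prove \eqref{C}, we bound the poles of $\sum Y_i\,dX_i$ on $Z(M)$ and deduce that its degenerations are conic.

\begin{reminder}\label{katz}
We refer to \cite{ABC} for the following facts. Let $F$ be a finitely generated field over $\C$. A \emph{divisorial valuation} $w$ of $F$ is a positive rational multiple of the order along a prime divisor of a normal model. We denote its ring by $\OO_w$. A derivation $\delta$ of $F$ is \emph{logarithmic} if $w(\delta f)\ge w(f)$ for all $f$. In local coordinates $z,y_2,\ldots,y_m$ in which the divisor is $z=0$, these derivations have the $\OO_w$-basis $z\dd_z,\dd_{y_2},\ldots,\dd_{y_m}$. A basis remains a basis under finite extensions of valued fields.

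Let $E$ be a finite-dimensional integrable connection over $F$. By the Turrittin--Levelt theorem, over the completion $\widehat F$ of a finite extension of $F$ it is a direct sum of connections $E_q$, with $q\in\widehat F$, where $E_q$ has a lattice stable under $\nabla_\delta-\delta(q)$ for all logarithmic $\delta$. The \emph{Poincar\'e--Katz rank} $r=r_w(E)$ is the maximum of $0$ and the $-w(q)$. It is characterized by the existence of a basis, over a finite extension of $F$, such that:
\begin{itemize}
\item[(i)] the matrices of all $\nabla_\delta$, with $\delta$ logarithmic, have valuation at least $-r$;
\item[(ii)] if $r>0$, one of them has an eigenvalue of valuation $-r$.
\end{itemize}
In (ii) one can take $\delta=z\dd_z$. If $F$ is finite over $F_0$, the rank of $E$ viewed over $F_0$ at a valuation $w_0$ is the greatest $r_w(E)$ among the extensions $w$ of $w_0$.
\end{reminder}

\begin{definition}\label{rho}
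Each simple holonomic module is the minimal extension $L(S,E)\subseteq i_+E$ of a connection $E$ on a smooth irreducible affine locally closed subvariety $i:S\hookrightarrow\A^n$, see \cite[Theorem 3.4.2]{HTT}. For a valuation $w$ put
\[
\mu(w)=\max(0,-w(x_1),\ldots,-w(x_n)).
\]
The \emph{order of growth} $\rho(M)$ is the least $\rho\ge0$ such that $r_w(E)\le\rho\,\mu(w)$ for all composition factors $L(S,E)$ of $M$ and all divisorial valuations $w$ of $\C(S)$. If there is none, then $\rho(M)=\infty$. It is invariant under affine changes of coordinates. By the definition of regularity in \cite[Chapter 6]{HTT}, which includes infinity, $\rho(M)=0$ if and only if $M$ is regular.
\end{definition}

The estimate of $p$-curvatures in the next proof follows Katz \cite{Kat}.

\begin{lemma}\label{liouville}
Let $\rho=\rho(M)<\infty$ and let $Z$ be a component of $Z(M)$. Let $F\supseteq\C(Z)$ be a finitely generated field with a divisorial valuation $w$ and a logarithmic derivation $\delta$. Then
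\[
w\Bigl(\sum_iY_i\,\delta X_i\Bigr)\ge-\rho\max(0,-w(X_1),\ldots,-w(X_n)).
\]
\end{lemma}

\begin{proof}
By additivity we may assume $M=L(S,E)$. Let $m=\dim S$ and $e=\operatorname{rank}E$. Choose a smooth projective $\overline T\supseteq S$, whose boundary $\Delta$ is a simple normal crossing divisor, such that $i$ extends to $f:\overline T\to\PP^n$. Let $H$ be the pullback of the hyperplane at infinity, and let $T=\overline T\smallsetminus H$. Then $f=(f_1,\ldots,f_n):T\to\A^n$ is proper. The connection $E$ is regular along $\Delta\cap T$, so it extends to a vector bundle $\mathcal{E}$ on $T$ with logarithmic connection \cite{ABC}.

\emph{Step 1: a complex that commutes with reduction.} Consider
\[
\mathcal{K}^\bullet=\Omega_T^\bullet(\log\Delta)\otimes\mathcal{E}[\dd_1,\ldots,\dd_n]
\quad\text{with differential}\quad\nabla-\sum_idf_i\,\dd_i .
\]
The algebra $W$ acts on it, with $\dd_i$ acting by multiplication and $x_i$ by $f_i-\dd/\dd\dd_i$. Over $S$ its $m$th cohomology is $i_+E$. So $i_+E$ is the direct limit of the $\mathbb{H}^m(T,\mathcal{K}^\bullet(l\Delta))$. Replacing $\mathcal{E}$ by $\mathcal{E}(l\Delta)$ for large $l$, we may assume that $M$ is a subquotient of $N=\mathbb{H}^m(T,\mathcal{K}^\bullet)$.

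Define everything over a finitely generated ring $R$, and filter $\mathcal{K}^j$ by the degree in $\dd$ minus $j$. The graded complex consists of coherent sheaves on $T\times\A^n$, which is proper over $\A^{2n}$. Hence all $\mathbb{H}^j(T,\mathcal{K}^\bullet)$ are finitely generated over the Weyl algebra of $R$, and they become $R$-free after enlarging $R$. A bounded complex of flat modules with free cohomology commutes with base change. Applied to a \v{C}ech complex, this gives $N_p=\mathbb{H}^m(T_p,\mathcal{K}_p^\bullet)$ for almost all $p$.

\emph{Step 2: equations for the support.} Let functions $g$ on $T_p$ act as $g^p$, and let $Y_i$ act as $\dd_i^p$. Then $\mathcal{K}_p^\bullet$ is a complex of coherent sheaves on $T_p\times\A^n$. Since $x_i^p$ acts as $f_i^p$, the support of $\varphi^*N_p$ lies in the image under $f\times\mathrm{id}$ of the support of its cohomology sheaves.

In local coordinates $y_j$ adapted to $\Delta$, let $\theta_j$ be $y_j\dd_{y_j}$ if $y_j$ defines a component of $\Delta$, and $\dd_{y_j}$ otherwise. Then $\mathcal{K}_p^\bullet$ is the Koszul complex of the commuting operators $\nabla'_{\theta_j}=\nabla_{\theta_j}-\sum_i\theta_j(f_i)\dd_i$. They act as zero on cohomology. As $\theta_j^p\in\{\theta_j,0\}$, so does
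\[
(\nabla'_{\theta_j})^p-\nabla'_{\theta_j^p}=\psi(\theta_j)-\Bigl(\sum_i\theta_j(f_i)\dd_i\Bigr)^p,
\]
where $\psi$ is the $p$-curvature of $\mathcal{E}_p$. The $\psi(\theta_j)$ are horizontal and $\psi$ is $p$-linear. Hence
\[
\det(\lambda-\psi(\theta))=\lambda^e+\sum_{k=1}^ea_k(\theta)^p\lambda^{e-k}
\]
for sections $a_k$ of $\Sym^k\Omega^1(\log\Delta)$ on $T_p$. Put $\ell=\sum_iY_i\,df_i$. By the Cayley--Hamilton theorem, the cohomology sheaves are supported where
\begin{equation}\label{spectral}
\ell^e+a_1\ell^{e-1}+\dots+a_e=0 .
\end{equation}

\emph{Step 3: return to $\C$.} Along a component of $H$ of multiplicity $h$, the rank of $E$ is at most $\rho h$. Reduce a basis as in \ref{katz}(i) modulo $p$. In it the matrices of the $\psi(\theta_j)$ have valuation at least $-p\rho h$. So $a_k$ is a section of $\Sym^k\Omega^1(\log\Delta)(\lfloor k\rho H\rfloor)$ on $\overline T_p$. These finite-dimensional spaces of sections commute with general specialization. Hence the $a_k$ are the reductions of complex sections with the same bound on poles. They define by \eqref{spectral} a closed set $\Sigma\subseteq T\times\A^n$. We have $Z\subseteq(f\times\mathrm{id})(\Sigma)$, because this holds for almost all $p$.

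\emph{Step 4: the estimate.} After a finite extension of $F$, there is $y\in T(F)$ with $f(y)=X$ and $(y,Y)\in\Sigma$. It extends to a morphism $\Spec\OO_w\to\overline T$. Choose adapted coordinates $y_j$ at the image of the closed point. Put $c_j=\delta y_j/y_j$ or $c_j=\delta y_j$ according to the form of $\theta_j$, and $c_j=0$ if $y_j$ vanishes in $F$. Then $c_j\in\OO_w$, and $\theta=\sum c_j\theta_j$ satisfies $\theta(f_i)=\delta X_i$. So $\sum Y_i\,\delta X_i=\ell(\theta)$ is a root of a monic polynomial whose coefficients satisfy $w(a_k(\theta))\ge-k\rho\,w(H)$. As $w(H)=\max(0,-w(X_1),\ldots,-w(X_n))$, the claim follows.
\end{proof}

\begin{lemma}\label{conic}
Let $\rho=\rho(M)<\infty$, and let $\omega=(u|v)$ satisfy
\[
c:=\min_i(u_i+v_i)>\rho\max(0,u_1,\ldots,u_n).
\]
Then every component $C$ of $\CC^\omega(M)$ is conic.
\end{lemma}

\begin{proof}
We take $\omega$ integral. By \ref{hol}, $C$ is a component of $\ini_\omega Z$ for a component $Z$ of $Z(M)$. The variety $\mathcal{Z}$ of \ref{deg} has function field $F=\C(Z)(t)$ and coordinates $t$ and $z'=(X',Y')=t^\omega(X,Y)$. Let $w$ be the valuation of a divisor above $C$ on its normalization, with $w(t)=1$.

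Choose $n$ of the coordinates $z'$ that are algebraically independent on $C$. Together with $t$ they form a transcendence basis of $F$, and $w$ is $t$-adic on the field that they generate. So the partial derivatives $\delta_1,\ldots,\delta_n$ with respect to these $n$ coordinates are logarithmic. In $\OO_w^{2n}$ put
\[
e_0=(0,Y'),\qquad e_j=\delta_jz'\quad(1\le j\le n).
\]
The residues of $e_1,\ldots,e_n$ form a basis of the tangent space of $C$ at its generic point. The residue of $e_0$ is the Euler field $\sum Y_i\,\dd/\dd Y_i$.

Provide $F^{2n}$ with the alternating form $\langle\,,\rangle=\sum_it^{-u_i-v_i}\,dY_i'\wedge dX_i'$. Since $Z$ is Lagrangian, $\langle e_j,e_k\rangle=0$ for $j,k\ge1$. Further $\langle e_0,e_j\rangle=\sum_iY_i\,\delta_jX_i$. As $w(X_i)\ge-u_i$, this has valuation greater than $-c$ by \ref{liouville}.

Suppose that $C$ is not conic. Then the Euler field is not tangent to $C$, so $e_0,\ldots,e_n$ can be completed to a basis of $\OO_w^{2n}$ by $n-1$ further vectors. Some combination $e$ of $e_0,\ldots,e_n$, with coefficients in $\OO_w$ and non-zero residue, is orthogonal to these $n-1$ vectors. Then $w\langle e,e'\rangle>-c$ for all $e'\in\OO_w^{2n}$. But one coordinate of $e$ is a unit. So $e$ pairs with a standard basis vector to an element of valuation $-u_i-v_i\le-c$, a contradiction.
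\end{proof}

\begin{theorem}\label{threshold}
Let $M$ be holonomic with $\rho(M)<\infty$. Then $\CC^\omega(M)=\ini_\omega\CC^{(0|1)}(M)$ for all $\omega=(u|v)$ with $\min_i(u_i+v_i)>\rho(M)\max(0,u_1,\ldots,u_n)$.
\end{theorem}

\begin{proof}
For rational $s\ge0$ put $C_s=\CC^{\omega+s(0|1)}(M)$. By \ref{conic} we have $\ini_{\pm(0|1)}C_s=C_s$. So $C_{s\pm\eps}=C_s$ for small $\eps$, by \ref{fan}(b). By \ref{fan}(a), $C_s$ can change only at finitely many rational values of $s$. Hence it is constant. For large $s$ it equals $\ini_\omega\CC^{(0|1)}(M)$, again by \ref{fan}(b).
\end{proof}

\begin{corollary}\label{cone}
Let $\rho=\rho(M)<\infty$. For $\omega=(0|1)$ and any $\nu=(u|v)\in\QQ^{2n}$, the equality \eqref{A} holds, with multiplicities, for all rational
\[
s>\rho\max(0,u_1,\ldots,u_n)-\min_i(u_i+v_i).
\]
In particular $\V^{(1|s)}(M)=\mathcal{C}^{(0|1)}(M)$ for $s>\rho-1$. If $\rho<2$, the Bernstein multiplicity of $M$ is the degree of its usual characteristic cycle.
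\end{corollary}

\begin{proof}
On conic cycles $\ini_{\nu+s(0|1)}=\ini_\nu$. Apply \ref{threshold} and \ref{smith}. For the last claim use the weight $(1|1)$, which preserves degrees.
\end{proof}

\section{Application 2: A Criterion for Regularity}\label{s6}

\noindent
We show that the constant $\rho(M)$ in \ref{threshold} is optimal for every $M$.

Let $L(S,E)$ be simple, with $m=\dim S\ge1$. Put $F=\C(S)$, and let $g_j\in F$ be the class of $x_j$. After a general linear change of coordinates, $F$ is finite over $F_0=\C(x_1,\ldots,x_m)$, and each $g_j$ with $j>m$ is a root of a monic polynomial over $\C[x_1,\ldots,x_m]$ whose degree equals its total degree. So $w(g_j)\ge-1$ if $w$ extends the valuation $-\deg$ of $F_0$, and $w(g_j)\ge0$ if $w$ is non-negative on $\C[x_1,\ldots,x_m]$.

\begin{lemma}\label{nonconic}
Let $w$ be a valuation of $F$ that extends either $-\deg$ or the order at the origin of $\A^m$, and suppose that $r=r_w(E)>0$. Let $\omega=(u|v)$, where $u_i=-w(g_i)$ for $i\le m$, $u_j\ge-w(g_j)$ for $j>m$, and $v_k=r-u_k$ for all $k$. Then $\V^\omega(L(S,E))$ lies in no conic closed set of dimension at most $n$.
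\end{lemma}

\begin{proof}
Throughout, $i\le m<j$. Take a summand $E_q$ as in \ref{katz} with $w(q)=-r$. Let $W$ act on $N=E_q[\dd_{m+1},\ldots,\dd_n]$ by
\[
x_i\mapsto g_i,\qquad x_j\mapsto g_j-\frac{\dd}{\dd\dd_j},\qquad
\dd_i\mapsto\nabla_i-\sum_j\frac{\dd g_j}{\dd x_i}\dd_j,\qquad\dd_j\mapsto\dd_j .
\]
With the generic fibre of $E$ in place of $E_q$, these formulas describe the localization of $L(S,E)$ at the generic point of $S$. So projection to $E_q$ gives a non-zero homomorphism $L(S,E)\to N$. Hence $L(S,E)\cong W/L$, where $L$ is the annihilator of a non-zero element of $N$.

Extend $w$ to $E_q$ by means of its lattice, and filter $N$ by $\deg\sum_be_b\dd^b=\max_b(v\cdot b-w(e_b))$. The graded module is free over the domain $\Gamma[Y_{m+1},\ldots,Y_n]$, where $\Gamma$ is the graded ring of the valued field $\widehat F$. The $x_i\dd_i$ form a basis of the logarithmic derivations. Therefore:
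\begin{itemize}
\item $\dd q/\dd x_i$ has degree at most $v_i$, with equality for some $i$;
\item $\dd g_j/\dd x_i$ has degree at most $u_j-u_i=v_i-v_j$;
\item $\nabla_i-\dd q/\dd x_i$ raises degrees by at most $-u_i<v_i$;
\item $\dd/\dd\dd_j$ raises degrees by at most $-v_j<u_j$.
\end{itemize}
Let $\bar g_k$, $\bar q_i$ and $\bar g_{ij}$ be the classes in $\Gamma$ of $g_k$, $\dd q/\dd x_i$ and $\dd g_j/\dd x_i$, in the degrees $u_k$, $v_i$ and $v_i-v_j$. For an indeterminate $\lambda$ define a homomorphism $\pi_\lambda$ on $P$ by
\[
X_k\mapsto\bar g_k,\qquad Y_i\mapsto\lambda\bar q_i-\sum_j\bar g_{ij}Y_j,\qquad Y_j\mapsto Y_j .
\]
Then $\G^\omega W=P$ acts on the graded module through $\pi_1$, so $\G^\omega L\subseteq\ker\pi_1$.

The ideal of a conic closed set containing $\V^\omega(W/L)$ is $Y$-homogeneous and lies in the prime ideal $\ker\pi_1$. Hence it lies in $\ker\pi_\lambda$. But $\bar g_1,\ldots,\bar g_m$ are algebraically independent and some $\bar q_i$ is not zero. So the image of $\pi_\lambda$ has transcendence degree at least $m+(n-m)+1$.
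\end{proof}

\begin{reminder}\label{andre}
Let $E$ be a connection over $F_0$, and let $R=\sum_\Delta r_\Delta(E)\,\Delta$, summed over the prime divisors of $\PP^m$. Andr\'e's theorem on the semicontinuity of the Poincar\'e--Katz rank \cite{And} bounds the rank of the pullback of $E$ to a germ of a curve, not contained in the polar locus, by the intersection number of the germ with $R$. Applied to a general germ transversal to the divisor of $w$, it gives $r_w(E)\le w(R)$ for every divisorial valuation $w$ of $F_0$. The case $R=0$ is Deligne's regularity criterion.
\end{reminder}

\begin{theorem}\label{converse}
Let $M$ be holonomic and $\rho=\rho(M)$.
\begin{itemize}
\item[(a)] If $0<\rho<\infty$, then $\rho$ is rational and $\V^{(1|\rho-1)}(M)$ is not conic. In particular it differs from $\mathcal{C}^{(0|1)}(M)$.
\item[(b)] If $\rho=\infty$, then after an affine change of $x_1,\ldots,x_n$ there is $(u|v)\in\Omega$ with $u\le0$ such that $\V^{(u|v)}(M)$ is not conic.
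\end{itemize}
\end{theorem}

\begin{proof}
Choose a composition factor $L(S,E)$ of order of growth $\rho$, and coordinates as above. A linear change of coordinates does not affect the filtrations $(1|s)$. Since $\V^\omega(M)$ contains $\V^\omega(L(S,E))$ and has dimension at most $n$, it suffices to apply \ref{nonconic}. Let $E_0$ be $E$ viewed over $F_0$.

Suppose first that $E_0$ is regular along all hypersurfaces of $\A^m$. Let $r$ be its rank along the hyperplane at infinity. By \ref{andre}, $\rho\le r$. Some extension $w$ of $-\deg$ has $r_w(E)=r$ and $\mu(w)=1$, so $\rho=r$. Now \ref{nonconic} applies with $\omega=(1|\rho-1)$.

Suppose next that $E_0$ is irregular along a hypersurface $\Delta\subseteq\A^m$. The valuations of $F$ above $\Delta$ have $\mu=0$, so $\rho=\infty$. On a finite cover take a basis as in \ref{katz}, and a general point $a'$ of the divisor above $\Delta$, with image $a\in\Delta$. We may choose the cover and coordinates $z,y_2,\ldots,y_m$ at $a'$ so that the divisor is $z=0$ and $z^e,y_2,\ldots,y_m$ are coordinates at $a$. For some $k>0$, the matrices of $z^k\nabla_{z\dd_z}$ and of the $z^k\nabla_{\dd_{y_i}}$ are regular at $a'$, and the first is not nilpotent there. The monomial valuation with values $1/e$ on $z$ and $1$ on the $y_i$ extends the order at $a$. Its logarithmic derivations have the basis $z\dd_z,y_i\dd_{y_i}$. By \ref{katz}, $E_0$ has rank $k/e>0$ for the order at $a$. Translate $a$ to the origin, and apply \ref{nonconic} with $u_i=-1$ for $i\le m$ and $u_j=0$ for $j>m$.
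\end{proof}

\begin{corollary}
The order of growth $\rho(M)$ is the least constant $\rho\ge0$ for which the conclusion of \ref{threshold}, with $\rho$ in place of $\rho(M)$, holds in all affine coordinates of $\A^n$; it is infinite if there is none. In particular, a holonomic module is regular if and only if, in all affine coordinates,
\[
\CC^\omega(M)=\ini_\omega\CC^{(0|1)}(M)\qquad\text{for all }\omega\in\Omega .
\]
\end{corollary}

\begin{proof}
Degenerations of conic sets are conic. Combine \ref{threshold}, \ref{converse} and \ref{smith}.
\end{proof}

\begin{question}
Two problems are left open. (1) For $n<d<2n-1$, which individual modules of dimension $d$ have an effective source? (2) If $\rho(M)=\infty$, can the threshold in \eqref{A} for $\omega=(0|1)$ still be read off from Poincar\'e--Katz ranks?
\end{question}

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. \textbf{170} (2007), 147--198.

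\bibitem{ABC} Y. Andr\'e, F. Baldassarri, M. Cailotto, \emph{De Rham cohomology of differential modules on algebraic varieties}, 2nd ed., Progr. Math. 189, Birkh\"auser, 2020.

\bibitem{ACG} A. Assi, F. J. Castro-Jim\'enez, M. Granger, \emph{The Gr\"obner fan of an $A_n$-module}, J. Pure Appl. Algebra \textbf{150} (2000), 27--39.

\bibitem{Bit} T. Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal{D}$-module}, Invent. Math. \textbf{215} (2019), 779--818.

\bibitem{Bol} R. Boldini, \emph{Critical cones of characteristic varieties}, arXiv:1008.0292.

\bibitem{Dix} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{Gin} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

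\bibitem{Kat} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Kon} M. Kontsevich, \emph{Holonomic $\mathcal{D}$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009), 1--25; arXiv:1010.2908.

\bibitem{Lau} Y. Laurent, \emph{Polyg\^one de Newton et $b$-fonctions pour les modules microdiff\'erentiels}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 391--441.

\bibitem{Mac} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem{MSS} S. Margolis, F. Saliola, B. Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021).

\bibitem{SST} M. Saito, B. Sturmfels, N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

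\bibitem{SW} M. Schulze, U. Walther, \emph{Irregularity of hypergeometric systems via slopes along coordinate subspaces}, Duke Math. J. \textbf{142} (2008), 465--509.

\bibitem{Smi} G. G. Smith, \emph{Irreducible components of characteristic varieties}, J. Pure Appl. Algebra \textbf{165} (2001), 291--306; arXiv:math/9912066.

\bibitem{Ste} A. Steiner, \emph{A new formulation of regular singularity}, arXiv:2406.14253.

\bibitem{Tsu} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005), 435--452.

\end{thebibliography}

\end{document}
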